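\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\artanh}{artanh}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{other}{Theorem}
\renewcommand{\theother}{\Alph{other}}
\numberwithin{equation}{section}

\begin{document}
\title{A new upper bound for the Gehring--Hayman constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $f$ is a conformal map of the unit disc, the image of a diameter is at most
$K$ times as long as the image of a semicircle with the same endpoints, where
$K$ is an absolute constant. Jaenisch showed in 1968 that the best constant
satisfies $4.56\le K\le 17.45$. We prove that $K\le 7.2$. Thus a hyperbolic
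geodesic of a simply connected plane domain is at most $7.2$ times as long as
any curve in the domain which joins its endpoints. We also show that for
convex domains the sharp constant is $\pi/2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

We write $\D$ for the unit disc, $\T$ for its boundary, $\T^+$ for the closed
upper half of $\T$, and $H^p$ for the Hardy spaces of $\D$ (see \cite{D}). The
Euclidean length of a curve $\Gamma$, counted with multiplicity, is denoted
by $\ell(\Gamma)$.

By the Fej\'er--Riesz inequality \cite[Theorem~3.13]{D}, a function analytic in
$\overline\D$ maps the diameter $(-1,1)$ onto a curve whose length is at most
half that of the image of $\T$. Piranian conjectured that, for univalent
functions, one half of the circle is enough to control the diameter. Gehring
and Hayman \cite{GH} proved this: there is an absolute constant $K$ such that
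\begin{equation}\label{GH1}
\int_{-1}^1|f'(x)|\,dx\le K\,\ell\bigl(f(\T^+)\bigr)
\end{equation}
for every $f$ which is univalent in $\D$ and continuous in $\D\cup\T^+$. They
deduced that, with the same constant,
\begin{equation}\label{GH2}
\ell(\gamma)\le K\,\ell(\Gamma)
\end{equation}
whenever $\gamma$ is a hyperbolic geodesic segment of a simply connected domain
$\Omega\subsetneq\C$ and $\Gamma$ is a curve in $\Omega$ with the same
endpoints. This theorem is a standard tool in the study of the boundary
behaviour of conformal maps \cite{P}. It has been extended to quasihyperbolic
geodesics \cite{HR}, to Gromov hyperbolic domains \cite{BHK} and, recently, to
meromorphic univalent functions \cite{BMS}.

From now on $K$ stands for the smallest constant in \eqref{GH1}. Its value is
not known. Gehring and Hayman obtained $\pi\le K<74$, and Jaenisch \cite{J}
narrowed this to
\[
4.56\le K\le 17.45 .
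\]
To our knowledge these bounds have not been improved since 1968; they are the
ones quoted in \cite{BMS}. In contrast, the sharp constant in the related
theorem of Hayman and Wu has just been found by Ivanisvili \cite{I}.

Our main purpose is to lower the upper bound for $K$.

\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] Let $\Omega\subsetneq\C$ be simply connected, let $\gamma$ be the
hyperbolic geodesic segment joining two points of $\Omega$, and let $\Gamma$
be any curve in $\Omega$ joining them. Then $\ell(\gamma)\le 7.2\,\ell(\Gamma)$.
\item[(ii)] The constant in \eqref{GH1} satisfies $K\le 7.2$.
\end{itemize}
\end{theorem}

Theorem~\ref{main} does not determine $K$, and that problem remains open. It
reduces the quotient of the known upper and lower bounds from more than $3.8$
to less than $1.6$.

For convex domains we obtain the exact constant. The value $\pi/2$ is
elementary for a disc, and V\"ais\"al\"a \cite{V} has shown that
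quasihyperbolic geodesics of convex domains in normed spaces are quasiconvex.
We know of no reference for the following statement.

\begin{theorem}\label{convex}
Let $\Omega\subsetneq\C$ be a convex domain and let $\gamma$ be the hyperbolic
geodesic segment joining $a,b\in\Omega$. Then
$\ell(\gamma)\le\frac\pi2|a-b|$. The constant $\pi/2$ is best possible.
\end{theorem}

To prove Theorem~\ref{main} we factor the conformal map through the Riemann
map of the complement of the comparison arc. The derivative of this Riemann map
is, up to its pole, an $H^1$-function, and the problem becomes one about
Carleson measures. Let us describe the maps which appear as the other factor.
Set
\[
S=\{x+iy:0<y<\pi\},\qquad \Lambda=\R+\tfrac{i\pi}2,\qquad
J_t=\{e^{i\alpha}:|\alpha|<\pi t\},\quad 0<t<1 .
\]
We say that $\varphi$ is \emph{$t$-admissible} if it maps $S$ conformally onto
a Jordan domain $G\subset\D$, with
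\[
0\notin\overline G,\qquad \partial G\cap\T=\overline{J_t},\qquad
\varphi(\R)=J_t .
\]
The next embedding theorem is the main new ingredient.

\begin{theorem}\label{embedding}
If $\varphi$ is $t$-admissible and $F\in H^1$, then
\[
1.063\int_\Lambda|F\circ\varphi|\,\log\frac1{|\varphi|}\,dx\le
3.352\int_{J_t}|F|\,|d\zeta|+\int_{\T\setminus J_t}|F|\,|d\zeta|-2\pi|F(0)| .
\]
\end{theorem}

Its proof refines the Green's formula argument known as Uchiyama's lemma (see
\cite{PTW}) by a second weight, much as an auxiliary factor is used in the
$L^2$ estimates of Ohsawa and Takegoshi \cite{OT}. Theorem~\ref{embedding}
accounts for the parts of the geodesic which run close to the arc. The rest is
bounded in terms of the capacity of the arc, by means of Baernstein's star
function \cite{B}.

A map of $S$ onto a Jordan domain will always be identified with its
homeomorphic extension to $\overline S\cup\{\pm\infty\}$. Subscripts $y$ denote
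partial derivatives, and $a^+=\max\{a,0\}$. All decimal constants are rounded
in the direction which preserves the inequality in question.

\section{Preliminary results}

We begin with two pointwise estimates. The first is a standard consequence of
the Poisson formula; its half-plane form is also used in \cite[Section~2]{I}.

\begin{lemma}\label{poisson}
Let $v$ be positive, bounded and harmonic in $S$, continuous in $\overline S$
and zero on $\R$. Suppose that $A=\int_\R v_y(x)\,dx<\infty$. Then
$v(x+iy)/\sin y$ increases with $y$, and
\[
|\nabla v(x+iy)|\le\frac{v(x+iy)}{\sin y},\qquad
\int_\R v(x+iy)\,dx=Ay,\qquad 0<y<\pi .
\]
\end{lemma}

\begin{proof}
We have $v(z)=\frac1{2\pi}\int_\R P(z-s)\,v(s+i\pi)\,ds$, where
\[
P(x+iy)=\frac{\sin y}{\cosh x+\cos y}=\Imag\tanh\frac{x+iy}2 .
\]
Now $|\nabla P|=P/\sin y$, and this increases with $y$. Moreover
$\int_\R P(x+iy)\,dx=2y$ and $\int_\R P_y(x)\,dx=2$. The lemma follows.
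\end{proof}

If $\varphi$ is $t$-admissible, Lemma~\ref{poisson} applies to
$v=\log(1/|\varphi|)$. In this case $|\nabla v|=|\varphi'/\varphi|$,
$A=2\pi t$, and $v\to0$ as $x\to\pm\infty$.

\begin{lemma}\label{koebe}
If $\varphi$ is $t$-admissible and $v=\log(1/|\varphi|)$, then
$|\varphi'/\varphi|\le2\tanh(v/2)$ on $\Lambda$.
\end{lemma}

\begin{proof}
Take $z\in\Lambda$ and rotate $\varphi$ so that $\varphi(z)=r>0$. With
$\Phi(\zeta)=\zeta/(1-\zeta)^2$, the function $\Phi\circ\varphi$ is univalent
and omits $0$. The conformal radius of $S$ at $z$ is $2$, so Koebe's
one-quarter theorem gives $2\Phi'(r)|\varphi'(z)|\le4\Phi(r)$. That is,
$|\varphi'(z)|/r\le2(1-r)/(1+r)$.
\end{proof}

We shall need the basic property of the star function (see \cite{B} or
\cite[Chapter~7]{Du}).

\begin{other}\label{star}
Let $\omega$ be continuous and subharmonic in $\D$, and set
\[
\omega^*(re^{i\beta})=\sup\Bigl\{\int_X\omega(re^{i\alpha})\,d\alpha:
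X\subset[-\pi,\pi],\ |X|=2\beta\Bigr\}.
\]
Then $\omega^*$ is continuous for $0<r<1$, $0\le\beta\le\pi$, and subharmonic
in the open upper half of $\D$.
\end{other}

For $0<t<1$ put
\begin{equation}\label{model}
\rho=\sin\frac{\pi t}2,\qquad k=\cos\frac{\pi t}2,\qquad
h_t(z)=2\arcsin\Bigl(\rho\tanh\frac z2\Bigr),\qquad v_t=\Imag h_t .
\end{equation}
The function $\varphi_t=e^{ih_t}$ maps $S$ conformally onto
$\D\setminus(-1,0]$ and takes $\R$ onto $J_t$. It is extremal in the following
sense.

\begin{proposition}\label{major}
Let $\varphi$ be $t$-admissible and $v=\log(1/|\varphi|)$. If
$\chi\in C^2[0,\infty)$ is convex and increasing, and $\chi(0)=0$, then
\[
\int_\Lambda\chi(v)\,dx\le\int_\Lambda\chi(v_t)\,dx .
\]
Furthermore, $\int_\Lambda v_t\,dx=\pi^2t$.
\end{proposition}

\begin{proof}
Define $\omega=1-\frac1\pi\Imag\varphi^{-1}$ in $G=\varphi(S)$ and $\omega=0$
in $\D\setminus G$. Define $\omega_t$ in the same way from $\varphi_t$. Both
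functions are continuous and subharmonic in $\D$ and vanish at $0$. Both take
values in $[0,1]$, and their radial limits are $1$ on $J_t$ and $0$ off
$\overline{J_t}$.

We compare them by Baernstein's method. The function
\[
\omega_t^\#(re^{i\beta})=\int_{-\beta}^\beta\omega_t(re^{i\alpha})\,d\alpha
\]
is harmonic in the upper half of $\D$. Fix $\varepsilon>0$ and let
$d=\omega^*-\omega_t^\#-\varepsilon\beta$, which is subharmonic there by
Theorem~\ref{star}. We have $d=0$ for $\beta=0$, and $\limsup d\le0$,
uniformly in $\beta$, as $r\to0$ and as $r\to1$. If $d$ were positive
somewhere, it would therefore attain its maximum at a point $re^{i\pi}$ with
$0<r<1$. Since $G$ is simply connected and omits $0$, the function $\omega$
has a zero on $\{|\zeta|=r\}$. Consequently
\[
d(re^{i(\pi-\delta)})-d(re^{i\pi})\ge\varepsilon\delta-o(\delta),
\qquad \delta\to0^+,
\]
which is a contradiction. Hence $\omega^*\le\omega_t^\#$. Choosing
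$X=\{\alpha:\omega(re^{i\alpha})>\frac12\}$, we obtain
\begin{equation}\label{means}
\int_{-\pi}^\pi\bigl(\omega(re^{i\alpha})-\tfrac12\bigr)^+d\alpha\le
\int_{-\pi}^\pi\bigl(\omega_t(re^{i\alpha})-\tfrac12\bigr)^+d\alpha,
\qquad0<r<1 .
\end{equation}

The distributional Laplacian of $(\omega-\frac12)^+$ is the image under
$\varphi$ of the measure $dx/\pi$ on $\Lambda$. By Jensen's formula, the left
side of \eqref{means} equals $\frac1\pi\int_\Lambda(v-s)^+dx$, where
$s=\log(1/r)$. The same holds for $\omega_t$. Thus
\[
\int_\Lambda(v-s)^+dx\le\int_\Lambda(v_t-s)^+dx,\qquad s>0 .
\]
Letting $r\to1$, we see that both integrals equal $\pi^2t$ for $s=0$. It only
remains to write $\chi(v)=\chi'(0)v+\int_0^\infty\chi''(s)(v-s)^+ds$.
\end{proof}

We shall apply Proposition~\ref{major} to the function
\begin{equation}\label{chi}
\chi(v)=2\tau e^v-\frac v2-\frac76\,\tau^2,\qquad\text{where }\tau=\tanh\frac v2 .
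\end{equation}

\begin{proposition}\label{T}
The function $\chi$ in \eqref{chi} is convex and increasing, $\chi(0)=0$, and
\begin{equation}\label{chibound}
0\le\frac{2\tau e^v-v}{1-e^{-2v}}\le\chi(v),\qquad v>0 .
\end{equation}
The integral $T(t)=\int_\Lambda\chi(v_t)\,dx$ increases with $t$ and, in the
notation \eqref{model},
\begin{equation}\label{Tformula}
\begin{split}
T(t)={}&2\pi\Bigl(4\rho-2k\rho+\frac{k-\sqrt{1+\rho^2}}\rho\Bigr)
+16\rho\arctan\rho\\
&-\frac{\pi^2t}2-\frac73-\Bigl(8-\frac7{3\rho^2}\Bigr)k^2\artanh\rho^2 .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Note that $2\tau e^v=2e^v-2-2\tau\ge v$. Since $\tau''\le0$ and
$(\tau^2)''\le\frac12$, we have $\chi''\ge2-\frac7{12}$. Also $\chi(0)=0$ and
$\chi'(0)=\frac12$. Next,
\[
\frac{2\tau e^v-v}{1-e^{-2v}}=2\tau e^v+\frac{1-\tau^2}2-\frac v2
-\frac{v\coth v}2,
\]
and $v\coth v=(1+\tau^2)\tau^{-1}\artanh\tau\ge1+\frac43\tau^2$. This proves
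\eqref{chibound}.

On $\Lambda$ we have $\sin(h_t/2)=\rho(\sinh x+i)/\cosh x$. Put
$q=\sinh^2(v_t/2)$. Separating real and imaginary parts, we find that
\begin{equation}\label{q}
q(k^2+q)=\frac{\rho^2}{\cosh^2x},\qquad(\rho^2-q)(1+q)=\rho^2\tanh^2x .
\end{equation}
By the first equation, $q$ increases with $t$ for fixed $x$, and hence so does
$T$. Differentiating it and using the second one, we get, for $\Psi\ge0$,
\[
\int_\Lambda\Psi(q)\,dx=\int_0^{\rho^2}
\frac{\rho\,(k^2+2q)\,\Psi(q)}{q(k^2+q)\sqrt{(\rho^2-q)(1+q)}}\,dq .
\]
For $v=v_t$ we have $\tau^2=q/(1+q)$ and $2\tau e^v=2\tau(1+2q)+4q$. The
resulting integrals are evaluated by partial fractions:
\begin{align*}
\int_\Lambda2\tau(1+2q)\,dx&=2\pi\Bigl(4\rho-2k\rho
+\frac{k-\sqrt{1+\rho^2}}\rho\Bigr),\\
\int_\Lambda4q\,dx&=16\rho\arctan\rho-8k^2\artanh\rho^2,\\
\int_\Lambda\tau^2\,dx&=2-\frac{2k^2}{\rho^2}\artanh\rho^2 .
\end{align*}
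For the first of them one uses
\[
\int_0^{\rho^2}\frac{dq}{(a+q)\sqrt{q(\rho^2-q)}}=\frac\pi{\sqrt{a(a+\rho^2)}},
\qquad a>0,
\]
and for the other two the substitution $\xi^2=(\rho^2-q)/(1+q)$. Together with
$\int_\Lambda v_t\,dx=\pi^2t$, these identities give \eqref{Tformula}.
\end{proof}

We turn to the Riemann map of the complement of an arc. The following bound is
classical \cite[Theorem~5.3.2]{R}.

\begin{other}\label{polya}
The logarithmic capacity of a rectifiable curve of length $M$ is at most $M/4$.
\end{other}

Let $E$ be a Jordan arc of finite length $M$, and let
\[
\psi(\zeta)=\frac c\zeta+\sum_{n\ge0}b_n\zeta^n
\]
map $\D$ conformally onto $(\C\cup\{\infty\})\setminus E$. Then $|c|$ is the
capacity of $E$. The map $\psi$ extends continuously to $\T$. The preimages of
the endpoints of $E$ divide $\T$ into two arcs, each of which is mapped
homeomorphically onto $E$ (see \cite[Chapter~2]{P}). By
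\cite[Theorems~3.10 and~3.11]{D}, the function $F=-\zeta^2\psi'$ belongs to
$H^1$, and the integral of $|F|$ over either arc is $M$. Clearly $F$ has no
zeros, $F(0)=c$ and $F'(0)=0$. The area theorem $\sum n|b_n|^2\le|c|^2$ and the
Cauchy--Schwarz inequality yield L\"owner's estimate
\begin{equation}\label{lowner}
|F(\zeta)|\le\frac{|c|}{1-|\zeta|^2},\qquad\zeta\in\D .
\end{equation}

When one side of $E$ carries most of the harmonic measure,
Theorem~\ref{polya} can be improved.

\begin{proposition}\label{cap}
If one of the two arcs above is $J_t$, then $M\ge\mu(t)|c|$, where
\[
\mu(t)=\frac{2\pi\,e^{-\pi(1-t)}\,(1+\sin^2\pi t)}{1+e^{-\pi}} .
\]
The function $\mu$ is increasing.
\end{proposition}

\begin{proof}
Let $O$ be the outer function with $O(0)>0$, $|O|^2=1$ on $J_t$ and
$|O|^2=e^{-\pi}$ on $\T\setminus J_t$. Then
$\log O(\zeta)=-\frac\pi2(1-t)+\zeta\sin\pi t+\cdots$. Since $F'(0)=0$,
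\[
O(\zeta)\sqrt{F(\zeta)}=\sqrt c\;e^{-\pi(1-t)/2}\,(1+\zeta\sin\pi t+\cdots).
\]
This function lies in $H^2$, and $\int_\T|O^2F|\,|d\zeta|=(1+e^{-\pi})M$. The
first assertion now follows from Bessel's inequality. Finally, $\mu'(t)$ is a
positive multiple of $1+\sin^2\pi t+\sin2\pi t$, which is positive.
\end{proof}

\section{The Carleson embedding.}

\begin{proof}[Proof of Theorem~\ref{embedding}]
Dividing $F$ by its Blaschke factor does not decrease the left side and does
not increase the right side. We may then replace $F(\zeta)$ by $F(r\zeta)$ and
let $r\to1$ at the end. So we assume that $F$ is analytic and has no zeros in
$\overline\D$. Write $J=J_t$, and set
\[
u=|F\circ\varphi|,\qquad v=\log\frac1{|\varphi|},\qquad
N(y)=\int_\R uv\,dx,\qquad\Xi(y)=\int_\R(uv_y-vu_y)\,dx,
\]
the integrands being evaluated at $x+iy$.

The functions $u$ and $v$ are bounded, and $|\nabla u|\le C|\nabla v|$. By
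reflection they are smooth up to $\R$. For each $y_0<\pi$,
Lemma~\ref{poisson} shows that in $\{0\le y\le y_0\}$ the functions $v$ and
$|\nabla v|$ are dominated by a multiple of $v(x+iy_0)$. The latter is
integrable and tends to $0$ as $x\to\pm\infty$. This justifies the
differentiations and the uses of the divergence theorem below. It also follows
from Lemma~\ref{poisson} that $N$ is bounded.

We have $\Xi(0)=\int_J|F|\,|d\zeta|$. Green's formula, applied first in $S$ and
then in $\D$, gives
\[
0\le\Xi(0)-\Xi(y)\le\iint_Sv\,\Delta u
\le\iint_\D\log\frac1{|\zeta|}\,\Delta|F|=\int_\T|F|\,|d\zeta|-2\pi|F(0)| .
\]
Hence $\Xi$ is bounded and
\begin{equation}\label{Xi}
-\Xi(y)\le\int_{\T\setminus J}|F|\,|d\zeta|-2\pi|F(0)|,\qquad0\le y<\pi .
\end{equation}

Now we introduce the weights. For $0<y<\pi$ let
\[
m(y)=\frac14\min\Bigl\{\tan\frac y2,\cot\frac y2\Bigr\},\qquad
n=\frac{m'}{1-m},\qquad\kappa=n^2+\frac{m^2}{\sin^2y},
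\]
\[
\sigma(y)=\int_y^\pi(s-y)\kappa(s)\,ds+\frac47\Bigl(\frac\pi2-y\Bigr)^+,\qquad
\lambda=\frac{e^\sigma}{(1-m)^2} .
\]
The function $\kappa$ is bounded and symmetric about $\pi/2$. We have
$\sigma(\pi)=\sigma'(\pi)=0$ and $\sigma''=\kappa$ for $y\ne\pi/2$, while
$\sigma'$ jumps by $4/7$ at $\pi/2$.

Put $\mathbf e=(0,1)$, $\mathbf a=\nabla\log u$ and $\mathbf b=\nabla\log v$,
so that $\dv\mathbf a=0$ and $\dv\mathbf b=-|\mathbf b|^2$. In
$S\setminus\Lambda$ define
\[
\mathbf p=\mathbf a+m\mathbf b+(\sigma'+n)\mathbf e,\qquad
\mathbf q=(1-m)\mathbf b+n\mathbf e,\qquad
\mathbf Z=\lambda uv\,(\mathbf p-\mathbf q).
\]
Since $\lambda'/\lambda=\sigma'+2n$, we have
$\nabla\log(\lambda uv)=\mathbf p+\mathbf q$. Also
$\mathbf p-\mathbf q=\mathbf a+(2m-1)\mathbf b+\sigma'\mathbf e$. Therefore
\begin{align*}
\frac{\dv\mathbf Z}{\lambda uv}
&=|\mathbf p|^2-|\mathbf q|^2+(1-2m)|\mathbf b|^2
+2m'\,\mathbf b\cdot\mathbf e+\sigma''\\
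&=|\mathbf p|^2-m^2|\mathbf b|^2-n^2+\sigma'' .
\end{align*}
The last expression is nonnegative, because $|\mathbf b|\le1/\sin y$ by
Lemma~\ref{poisson}. It follows that the flux
\[
\mathcal F(y)=\int_\R\mathbf Z\cdot\mathbf e\,dx
=\lambda\bigl(mN'+\sigma'N-(1-m)\Xi\bigr)
\]
is nondecreasing on $(0,\frac\pi2)$ and on $(\frac\pi2,\pi)$. At $\pi/2$ it
jumps by $\frac47\lambda(\frac\pi2)N(\frac\pi2)$.

Because $m(0^+)=N(0)=0$, we have $\mathcal F(0^+)=-e^{\sigma(0)}\Xi(0)$.
Because $N$ is bounded, there is a sequence $y_j\to\pi$ along which
$(\pi-y)N'(y)\to0$, and hence $mN'\to0$. Using \eqref{Xi} along this sequence,
we conclude that
\begin{equation}\label{flux}
\tfrac47\,\lambda\bigl(\tfrac\pi2\bigr)N\bigl(\tfrac\pi2\bigr)\le
e^{\sigma(0)}\int_J|F|\,|d\zeta|+\int_{\T\setminus J}|F|\,|d\zeta|-2\pi|F(0)| .
\end{equation}

It remains to estimate the two constants. On $(0,\frac\pi2)$ put
$s=\tan(y/2)$. Then $m'=m/\sin y=(1+s^2)/8$, so that
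\[
\kappa(y)\,dy=\frac{1+s^2}{32}\Bigl(1+\frac1{(1-s/4)^2}\Bigr)ds,\qquad
\int_0^{\pi/2}\kappa\,dy=\frac54-4\log\frac43 .
\]
By the symmetry of $\kappa$,
\[
\sigma(0)=\pi\Bigl(\frac54-4\log\frac43+\frac27\Bigr)<1.2095,
\qquad\text{so}\qquad e^{\sigma(0)}<3.352 .
\]
Using $\frac\pi2-y\ge\cos y=(1-s^2)/(1+s^2)$, we also obtain
\[
\sigma\bigl(\tfrac\pi2\bigr)=\int_0^{\pi/2}\bigl(\tfrac\pi2-y\bigr)\kappa\,dy
\ge\frac1{32}\int_0^1(1-s^2)\Bigl(2+\frac s2\Bigr)ds=\frac{35}{768} .
\]
Thus $\frac47\lambda(\frac\pi2)\ge\frac{64}{63}e^{35/768}>1.063$, and the
theorem follows from \eqref{flux}.
\end{proof}

\section{Proofs of the main results. General domains.}

We first treat the case in which the comparison curve lies on the boundary.

\begin{proposition}\label{boundary}
Let $g$ map $S$ conformally onto a bounded Jordan domain, and suppose that the
arc $E=g(\R\cup\{\pm\infty\})$ has finite length $M$. Then
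$\int_\Lambda|g'|\,dx\le7.2\,M$.
\end{proposition}

\begin{proof}
Let $\psi$, $F$ and $c$ be associated with $E$ as in Section~2, and put
$\varphi=\psi^{-1}\circ g$. The curve $\varphi(\R+i\pi)$ is a crosscut of $\D$
which joins the preimages of the endpoints of $E$. The domain $\varphi(S)$ is
the side of this crosscut which does not contain $0$. After a rotation of the
variable $\zeta$, the map $\varphi$ is therefore $t$-admissible for some
$t\in(0,1)$.

Write $u=|F\circ\varphi|$, $v=\log(1/|\varphi|)$ and $\tau=\tanh(v/2)$. By
Lemma~\ref{koebe}, \eqref{lowner} and \eqref{chibound}, we have on $\Lambda$
\[
|g'|=u\,e^v\,\Bigl|\frac{\varphi'}\varphi\Bigr|\le uv+u\,(2\tau e^v-v)
\le uv+|c|\,\chi(v).
\]
Theorem~\ref{embedding} gives
\[
\int_\Lambda uv\,dx\le\frac{4.352\,M-2\pi|c|}{1.063}\le4.1\,M-5.9\,|c| .
\]
Combining this with Propositions~\ref{major} and~\ref{T}, we get
\begin{equation}\label{final}
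\int_\Lambda|g'|\,dx\le4.1\,M+|c|\,\bigl(T(t)-5.9\bigr).
\end{equation}
By Theorem~\ref{polya} and Proposition~\ref{cap},
$M\ge|c|\max\{4,\mu(t)\}$. So it is enough to show that
\begin{equation}\label{check}
T(t)\le5.9+3.1\max\{4,\mu(t)\},\qquad0<t<1 .
\end{equation}

Both $T$ and $\mu$ are increasing. On an interval $[t',t'']$ it thus suffices
to evaluate the left side of \eqref{check} at $t''$ and the right side at $t'$.
Formula \eqref{Tformula} and the definition of $\mu$ give the following
values, where $T(1)$ means
$T(1^-)=2\pi(6-\sqrt2)-\frac{\pi^2}2-\frac73$.
\[
\begin{array}{c|c|c|c}
[t',t'']&T(t'')\le&\max\{4,\mu(t')\}\ge&\text{right side}\ge\\ \hline
{[0,\ 0.82]}&18.22&4.00&18.30\\
{[0.82,\ 0.87]}&19.51&4.40&19.54\\
{[0.87,\ 0.90]}&20.18&4.63&20.25\\
{[0.90,\ 0.93]}&20.74&4.81&20.81\\
{[0.93,\ 1]}&21.55&5.06&21.58
\end{array}
\]
This proves \eqref{check}.
\end{proof}

The passage to arbitrary curves uses a reflection argument which goes back to
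\cite{GH}. By an \emph{arch} we mean a Jordan arc $C'\subset\D$ which meets
$\R$ precisely at its endpoints $x',x''$. An arch and its reflection in $\R$
bound a Jordan domain $V$ with $\overline V\subset\D$. By symmetry, there is a
conformal map $\eta$ of $S$ onto $V$ which takes $\R\cup\{\pm\infty\}$ onto
$C'$, and $\Lambda$ onto the open interval between $x'$ and $x''$.

\begin{proof}[Proof of Theorem~\ref{main}]
(i). We may assume that $\Gamma$ is rectifiable. Let $f$ map $\D$ conformally
onto $\Omega$ in such a way that $\gamma=f([x_0,x_1])$, with
$-1<x_0<x_1<1$, and let $C=f^{-1}(\Gamma)$. Approximating $C$ by inscribed
polygons and then deleting loops, we may assume that $C$ is a simple polygonal
arc. It then consists of finitely many real segments and arches.

Let $C'$ be one of these arches, and let $\eta$ be as above.
Proposition~\ref{boundary}, applied to $g=f\circ\eta$, shows that the image
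under $f$ of the interval spanned by $C'$ has length at most
$7.2\,\ell(f(C'))$. These intervals and the real segments of $C$ form a chain
from $x_0$ to $x_1$, so they cover $[x_0,x_1]$. Adding the estimates, we
obtain (i).

(ii). Let $f$ be as in \eqref{GH1}, with $\ell(f(\T^+))<\infty$. By the theorem
of Gehring and Hayman, the image of the diameter has finite length. Let
$\vartheta$ map $\D$ conformally onto the upper half of $\D$, and let
$I\subset\T$ be the arc which corresponds to $\T^+$. The function
$f\circ\vartheta$ is continuous in $\overline\D$ and of bounded variation on
$\T$. Its derivative therefore belongs to $H^1$, and
\[
\ell\bigl(f(\vartheta(rI))\bigr)\to\ell\bigl(f(\T^+)\bigr),\qquad r\to1^- .
\]
The endpoints of $\vartheta(rI)$ tend to $-1$ and $1$. Hence the geodesic
segments of $\D$ which join them converge to the diameter, smoothly on compact
subsets of $\D$. Now (ii) follows from (i) and Fatou's lemma.
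\end{proof}

\section{Proofs of the main results. Convex domains.}

We shall use Study's theorem: in a convex domain every hyperbolic disc is
convex in the Euclidean sense (see \cite[Section~2.5]{Du}).

\begin{proof}[Proof of Theorem~\ref{convex}]
After a Euclidean motion, $a$ and $b$ are real. Choose a conformal map $f$ of
$\D$ onto $\Omega$ such that $f^{-1}(\gamma)\subset\R$. The analytic arc
$f^{-1}([a,b])$ either lies in $\R$, in which case $\gamma=[a,b]$, or consists
of finitely many arches. As in the proof of Theorem~\ref{main}, it suffices to
consider one arch $C'$. Let $V$ and $\eta$ be associated with it, and write
$f(C')=[a',b']$ with $a'<b'$.

We claim that $f(V)$ does not meet $\R$. Let $B_1$ and $B_2$ be the open
hyperbolic discs of $\Omega$ centred at $a'$ and $b'$, respectively, whose
radius is the hyperbolic distance between these two points. They are convex,
so their closures contain $[a',b']$. Each $f^{-1}(B_j)$ is a Euclidean disc
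symmetric about $\R$. Its closure contains $C'$, and hence the disc contains
$V$. Thus $f(V)\subset B_1\cap B_2$. Since $B_1$ is convex and contains $a'$
but not $b'$, it misses $[b',\infty)$. In the same way $B_2$ misses
$(-\infty,a']$. Finally, $[a',b']\subset\partial f(V)$. This proves the claim.

Put $g=f\circ\eta$. By the claim, one of the functions $\pm\Imag g$ is positive
in $S$; call it $v$. It satisfies the hypotheses of Lemma~\ref{poisson} with
$A=b'-a'$. Therefore
\[
\int_\Lambda|g'|\,dx=\int_\Lambda|\nabla v|\,dx\le\int_\Lambda v\,dx
=\frac\pi2\,(b'-a').
\]
Summing over the arches, we get $\ell(\gamma)\le\frac\pi2|a-b|$.

To see that the constant cannot be lowered, let $\Omega$ be the upper
half-plane, take $a=-1+i\varepsilon$ and $b=1+i\varepsilon$, and let
$\varepsilon\to0^+$.
\end{proof}

\end{document}
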